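\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\title{Multiple-meron solutions to the Yang-Mills equations\\ on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\epsilon}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
We construct solutions of the Euclidean $SU(2)$ Yang-Mills equations
\[
d_A^*F_A=0
\]
on $\RR^4$ or $S^4$ with finitely many meron singularities. In the solutions known since the work of Glimm and Jaffe, the merons all lie on a line or circle. We prove that any even number of points on a hyperplane or round three-sphere, and in particular any four points, form the singular set of such a solution. The points are subject to neither a balancing condition nor a separation condition. We also obtain configurations which lie on no three-sphere.
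\end{abstract}

\section{Introduction}
Let $A$ be an $SU(2)$ connection over an open subset of $\RR^4$, or of its conformal compactification $S^4$. The Yang-Mills equations
\begin{equation}
d_A^*F_A=0
\label{YM}
\end{equation}
are the Euler-Lagrange equations of the conformally invariant energy $\calE(A)=\int|F_A|^2$. An isolated singularity of finite energy is removable \cite{U1}. A basic example of one which is not removable is the \emph{meron} of de Alfaro, Fubini and Furlan \cite{AFF},
\[
A=\tfrac12\,g^{-1}dg,\qquad g(x)=x/|x|\in S^3=SU(2).
\]
Its curvature is a constant multiple of $|x|^{-2}$ in norm, and it carries half a unit of topological charge. We say that a solution of \eqref{YM} has a meron at $p$ if, in a conformal coordinate $x$ centred at $p$ and in a suitable gauge on a punctured ball,
\begin{equation}
A=\tfrac12\,g^{-1}dg+a,\qquad |\del^ka|\le C_k|x|^{-k}\quad\mbox{for all }k\ge0.
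\label{meron}
\end{equation}
This condition does not depend on the choice of conformal coordinate.

The basic solution has a second meron at infinity, so by conformal invariance two merons can be placed at any two points. Callan, Dashen and Gross \cite{CDG} proposed a gas of merons as a mechanism for confinement, and this raised the problem of finding exact solutions with more than two. We refer to the review \cite{Ac} for the early literature.

Glimm and Jaffe \cite{GJ} found a reduction which applies when the merons lie on a line. Write $x=(x',x_4)$ and $r=|x'|$. They use an $SO(3)$-invariant ansatz with one unknown function $\psi(r,x_4)$, for which \eqref{YM} becomes
\[
r^2(\del_r^2+\del_{x_4}^2)\psi=\psi^3-\psi .
\]
The boundary values of $\psi$ are $\pm1$, with a jump at each meron. This problem was solved for any even number of jumps by Jonsson, McBryan, Zirilli and Hubbard \cite{JMZH}, and was studied further by Caffarelli, Gidas and Spruck \cite{CGS}. Their methods rely on the reduction to a scalar equation. To our knowledge it has remained open since then whether there is any solution whose merons do not lie on a line or circle.

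The equation for $\psi$ is the Allen-Cahn equation on $\HH^2$, and the basic meron pair $\psi=x_4/|x|$ is its one-dimensional layer solution. Mazzeo and S\'aez \cite{MS} proved that this layer is strictly stable, on hyperbolic space of any dimension. They used this to paste together widely separated copies of it and correct the result to an exact solution, with no balancing condition on the positions.

Our aim here is to prove an analogous existence result for the full Yang-Mills system. Let $P$ be any set of $2k$ distinct points lying on a hyperplane or round three-sphere. We prove that there is a solution of \eqref{YM} which is smooth on $S^4\setminus P$ and has a meron at each point of $P$. In fact there are at least $\frac12\binom{2k}{k}$ gauge inequivalent ones. Any five points lie on a three-sphere, so four merons can be placed arbitrarily. More generally, the merons can be distributed over the mirrors of any finite reflection group, which gives configurations contained in no three-sphere. The precise statements are Theorem~\ref{main} and Proposition~\ref{count}.

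The obstacle is that the meron is unstable as a solution of the full system. It has just one unstable mode, however, and this mode is odd under reflections. Among connections invariant under a single reflection, the meron is therefore strictly stable. The main step is to show that it is in fact the absolute minimizer in its symmetry class. This allows us to correct an approximate solution by the Yang-Mills flow, whereas \cite{MS} uses a contraction argument, and is the reason that no separation hypothesis is needed. The minimizing property comes from a sharp energy gap on $S^3$, which we prove by the method that Gursky, Kelleher and Streets \cite{GKS} used in dimension four. The use of symmetry to reach unstable Yang-Mills fields is a familiar device, see for example \cite{SSU}.

It is useful to compare this with the singular Yamabe problem. For a conformally flat metric of constant scalar curvature, the Levi-Civita connection on $\Lambda^+$ solves \eqref{YM}, and the cylinder gives the meron. The gluing theorems of Schoen \cite{Sc} and Mazzeo and Pacard \cite{MP} thus produce Yang-Mills connections with prescribed point singularities. Those metrics have periodic ends with small necks, whose parameters must be balanced against the positions. The resulting singularities oscillate and are not of the form \eqref{meron}.

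We do not settle the case of six or more points in general position. Without the reflection, the unstable mode produces oscillations on each end. A parameter count suggests that suppressing them costs one condition per meron, so we expect that generic configurations do not occur, but we have no proof of this. We also point out that for our solutions the density $\tr(F_A\wedge F_A)$ is integrable on $S^4\setminus P$, but we do not claim that it vanishes identically there, as it does for those of \cite{GJ}.

\section{The single meron problem}
It is convenient to work with adjoint bundles. Thus $V$ denotes an oriented Euclidean vector bundle of rank three and $A$ a metric connection on it. We identify $\mathfrak{so}(V)$ with $V$ by the cross product and set $|F_A|^2=\sum_{i<j}|F_{ij}|^2$. Bundle isomorphisms are always isometric and orientation preserving. The complement of a finite set in $S^4$ is $2$-connected, so over it $(V,A)$ comes from an $SU(2)$ connection which is unique up to gauge.

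The substitution $t=-\log|x|$ makes $\RR^4\setminus\{0\}$ conformal to the cylinder $\RR\times S^3$. After parallel transport along the $t$-lines, a connection on the cylinder becomes a path $A(t)$ of connections on $S^3$. With $E=\dot A$ we have $|F_A|^2=|E|^2+|F_{A(t)}|^2$, and \eqref{YM} reads
\begin{equation}
d_{A(t)}^*E=0,\qquad \dot E=d_{A(t)}^*F_{A(t)}.
\label{cyl}
\end{equation}
For a connection $A$ on $S^3$ and a $V$-valued one-form $a$, put
\[
\calR_A(a)(X)=\sum_jF_A(e_j,X)\times a(e_j).
\]
The linearization of $d_A^*F_A$ is $d_A^*d_A+\calR_A$, and the Weitzenb\"ock formula is
\begin{equation}
d_A^*d_A+d_Ad_A^*=\nabla^*\nabla+2+\calR_A,
\label{weitz}
\end{equation}
see \cite{BL}. Differentiating the second equation in \eqref{cyl} and using the first gives
\begin{equation}
\ddot E=L_{A(t)}E,\qquad L_A:=\nabla^*\nabla+2+2\calR_A.
\label{lin}
\end{equation}

The meron is the constant path $A(t)=\Theta$, where $\Theta$ is the Levi-Civita connection on $V=TS^3$. Its curvature $F_\Theta(X,Y)=-X\times Y$ is parallel, and
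\[
|F_\Theta|^2=3,\qquad \calE(\Theta)=6\pi^2.
\]
The holonomy of $\Theta$ is all of $SO(3)$, so its only parallel automorphism is the identity.

The spectrum of the linearization at $\Theta$ is known \cite{BHD}, and the part we need is quickly derived. A $TS^3$-valued one-form is an endomorphism $a$ of $TS^3$. Writing $\theta$ for the identity endomorphism, we have
\[
\calR_\Theta(a)=a^T-(\tr a)\theta .
\]
Both this operator and $\nabla^*\nabla$ preserve the splitting of $a$ into its trace, skew and trace-free symmetric parts. On these three summands $L_\Theta$ equals, respectively,
\[
\nabla^*\nabla-2,\qquad \nabla^*\nabla,\qquad \nabla^*\nabla+4 .
\]
The skew endomorphisms can be identified with one-forms. The Hodge Laplacian on one-forms on $S^3$ has lowest eigenvalue $3$, so $\nabla^*\nabla\ge1$ on this summand. The first nonzero eigenvalue on functions is also $3$. Hence $L_\Theta\theta=-2\theta$, while $L_\Theta\ge1$ on the orthogonal complement of $\theta$.

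The negative mode has real consequences. The path $\Theta+y(t)\theta$ solves \eqref{cyl} when $y''=2y(y^2-1)$, so there are periodic solutions arbitrarily close to the meron \cite{CJN}. We remove them with a reflection.

Let $\sigma$ be an isometric involution of a manifold whose fixed set, the \emph{mirror}, is a hypersurface. We call $(V,A)$ \emph{symmetric} if it is equipped with an involutive isomorphism $s$ of $V$ which covers $\sigma$, preserves $A$, and is not the identity on any fibre over the mirror. On those fibres $s$ is then a rotation through the angle $\pi$. Over a connected and simply connected open part of the mirror, its axis is spanned by a unit section $\nu$, which is unique up to sign and parallel along the mirror. The two-form
\begin{equation}
\omega=\frac1{4\pi}\langle F_A,\nu\rangle
\label{flux}
\end{equation}
on the mirror is therefore closed, and up to sign $2\omega$ represents the Euler class of $\nu^\perp$.

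From now on $\sigma$ denotes the reflection $x_4\mapsto-x_4$ of $S^3$, with mirror $S^2$. The \emph{charge} of a symmetric connection on $S^3$ is $\int_{S^2}\omega$. It is defined up to sign and depends only on $(V,s)$.

The connection $\Theta$ is symmetric with $s=-d\sigma$, and this is the only lift of $\sigma$ which preserves it. Here $\nu^\perp=TS^2$, so the charge is $\pm1$. Because of the minus sign in $s$, the form $\theta$ is odd, and so it is orthogonal to every invariant form. This establishes the

\begin{prop}
If $a$ is a $TS^3$-valued one-form invariant under $-d\sigma$, then $\langle L_\Theta a,a\rangle_{L^2}\ge\|a\|_{L^2}^2$.
\label{stable}
\end{prop}

We next turn this infinitesimal statement into a global one. The first step does not involve the reflection.

\begin{prop}
Let $A$ be a smooth Yang-Mills connection on a bundle $V$ over the unit sphere $S^3$. If $A$ is not flat, then $\calE(A)\ge6\pi^2$. Equality holds only if $(V,A)$ is isomorphic to $(TS^3,\Theta)$.
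\label{gap}
\end{prop}
\begin{proof}
The one-form $B=*F_A$ satisfies $d_AB=0$ and $d_A^*B=0$. Regard it as a map $TS^3\to V$. Then
\[
\langle\calR_AB,B\rangle=2\sum_{j<k}\langle F_{jk},B_j\times B_k\rangle=6\det B,
\]
and \eqref{weitz} gives
\begin{equation}
\tfrac12\Delta|B|^2=|\nabla B|^2+2|B|^2+6\det B .
\label{boch}
\end{equation}
Set $b=|B|/\sqrt3$. By the inequality of arithmetic and geometric means, $|\det B|\le b^3$, with equality only if $B$ is a multiple of an isometry.

The tensor $T_{ij}=(\nabla_iB)_j$ is symmetric and trace-free in $i,j$. In any orthonormal frame we thus have $|T_{22}|^2+|T_{33}|^2\ge\frac12|T_{11}|^2$, and so
\[
|\nabla B|^2\ge\tfrac32|T_{11}|^2+2|T_{12}|^2+2|T_{13}|^2\ge\tfrac32|\nabla_1B|^2 .
\]
Let $w=(b^2+\e^2)^{1/2}$ and take $e_1$ in the direction of $\nabla w$. This yields $\frac13|\nabla B|^2\ge\frac32|\nabla w|^2$, and \eqref{boch} implies
\[
w\Delta w\ge\tfrac12|\nabla w|^2+2b^2-2b^3 .
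\]
Divide by $2w$ and integrate with respect to the rotation invariant probability measure $d\mu$ on $S^3$. The result is
\[
\int\Big(|\nabla\sqrt w|^2+\frac{b^2}{w}\Big)d\mu\le\int\frac{b^3}{w}\,d\mu\le\int b^2\,d\mu .
\]
Letting $\e\to0$, we find that $u=\sqrt b$ lies in $W^{1,2}$ and
\[
\int(|\nabla u|^2+u^2)\,d\mu\le\int u^4\,d\mu .
\]

The sharp Sobolev inequality \cite{Be} on $S^3$ states that for $2<q\le6$,
\[
\Big(\int|u|^q\,d\mu\Big)^{2/q}\le\frac{q-2}{3}\int|\nabla u|^2\,d\mu+\int u^2\,d\mu .
\]
Taking $q=4$ and combining the last two inequalities,
\[
\Big(\int u^4\,d\mu\Big)^{1/2}+\frac13\int|\nabla u|^2\,d\mu\le\int u^4\,d\mu .
\]
Since $u\not\equiv0$, it follows that $\int u^4\,d\mu\ge1$. This is the assertion $\calE(A)\ge6\pi^2$.

If equality holds, then $u$ is constant and so $b\equiv1$. Now \eqref{boch} becomes $0=|\nabla B|^2+6+6\det B$, which forces $\nabla B=0$ and $\det B=-1$. Thus $-B$ is a parallel isomorphism from $(TS^3,\Theta)$ to $(V,A)$.
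\end{proof}

\begin{prop}
Every smooth symmetric connection $A$ on $S^3$ of charge $\pm1$ satisfies $\calE(A)\ge6\pi^2$.
\label{min}
\end{prop}
\begin{proof}
R\aa de \cite{Ra} proved that on a closed three-manifold the Yang-Mills flow has a unique solution for all time, and that this solution converges in $W^{1,2}$ to a Yang-Mills connection. Let $A'$ be the limit of the flow starting at $A$. Then $\calE(A')\le\calE(A)$, and by uniqueness $A'$ is preserved by $s$. By \cite{U2} and elliptic regularity, $A'$ becomes smooth after a $W^{2,2}$ gauge transformation, and in dimension three such a transformation is continuous.

If $A'$ were flat, it would be the product connection in some continuous trivialization. In that trivialization $s$ would be a constant matrix. Then $\nu^\perp$ would be trivial and the charge would vanish. So $A'$ is not flat, and Proposition~\ref{gap} applies to it.
\end{proof}

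\section{Multiple meron configurations}
Let $\Gamma\subset O(5)$ be a nontrivial finite group generated by reflections. Its mirrors are great three-spheres which cut $S^4$ into chambers, and a closed chamber meets each orbit exactly once. A \emph{wall} of a chamber is the set of its boundary points which lie on one given mirror and on no other. Each nonempty wall is a connected open subset of its mirror, and the stabilizer of any of its points is generated by the reflection in that mirror. A connection is \emph{invariant} if $\Gamma$ acts on the bundle by isomorphisms which cover its action on the base and preserve the connection.

\begin{thm}
Let $P\subset S^4$ be a nonempty finite $\Gamma$-invariant set. Suppose that each point of $P$ lies on exactly one mirror, and that each wall contains an even number of points of $P$. Then there is a smooth invariant solution of \eqref{YM} on $S^4\setminus P$ which has a meron at every point of $P$.

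In particular, any set of an even number of points on a round three-sphere is the singular set of such a solution.
\label{main}
\end{thm}

For the last statement, move the three-sphere to an equator by a M\"obius transformation, and let $\Gamma$ be generated by the reflection in that equator.

Larger groups give configurations on no three-sphere. For instance, the mirrors of the dihedral group of order $2m$ become dense as $m\to\infty$. Given any finite set, we may move each of its points slightly so that it lies on exactly one mirror, take the union of the orbits, and add an orbit where needed to correct the parity. So every finite set is, after an arbitrarily small displacement, part of a singular set as in the theorem.

The proof has three parts. We first paste together merons at the points of $P$. We then deform the pasted connection to a solution, using Proposition~\ref{min} to keep the energy from gathering in a compact set. Finally we use Proposition~\ref{stable} to show that this solution converges to the meron on each end.

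\subsubsection*{Approximate solutions}
Fix a chamber. Label the points of $P$ on its walls by signs $\e_p=\pm1$, in such a way that the labels on each wall add up to zero.

Consider one wall, and project stereographically from a point of its mirror which is not in $P$. We may suppose that the reflection becomes $(x',x_4)\mapsto(x',-x_4)$. Choose a smoothly embedded closed three-ball $D$ in the wall whose interior contains all the points of $P$ on that wall. For each such point $p=(p',0)$, choose $O_p\in O(3)$ with $\det O_p=\e_p$. Fix also a unit vector $e\in\RR^3$, the same for all walls.

Since the labels add up to zero, Hopf's degree theorem provides a smooth map $\Psi':\RR^3\to\RR^3$ which equals $e$ outside $D$, equals $O_p(x'-p')$ near each $p'$, and has no other zeros. Let $\chi(x_4)$ be an even cutoff function which equals $1$ near $0$ and is supported in $[-\delta,\delta]$. Let $\eta(x)$ be a cutoff function, even in $x_4$, which equals $1$ on $D\times[-\delta,\delta]$ and is supported in a slightly larger box. Set
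\[
\Psi(x)=\big(\chi(x_4)\Psi'(x')+(1-\chi(x_4))e,\ \eta(x)x_4\big)\in\RR^3\times\RR .
\]
The first component can vanish only in $D\times[-\delta,\delta]$, where the second is $x_4$. So the zeros of $\Psi$ are exactly the points of $P$ on this wall. Outside the larger box, $\Psi=(e,0)$.

For small $\delta$, the boxes attached to the different walls, together with their translates under $\Gamma$, are pairwise disjoint or equal. Each is preserved only by the identity and its own reflection. Define $n=\Psi/|\Psi|$ in the original boxes. Extend it to their translates by requiring $n\circ\gamma=n$ if $\det\gamma=1$ and $n\circ\gamma=\sigma\circ n$ if $\det\gamma=-1$, and put $n=(e,0)$ elsewhere. This gives a smooth map $n:X\to S^3$ on $X=S^4\setminus P$. Our approximate solution is
\[
V_0=n^*TS^3,\qquad A_0=n^*\Theta .
\]
It is invariant, with elements of determinant $1$ acting on $TS^3$ trivially and the others acting by $-d\sigma$.

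Near each $p$ in the chosen chamber we use $x-p$ as conformal coordinate, and we transport these coordinates by $\Gamma$. For $r_0$ small, choose an invariant metric on $X$ in the standard conformal class which equals $|x-p|^{-2}|dx|^2$ where $|x-p|\le r_0$. Then $X$ has $N=|P|$ cylindrical ends $[0,\infty)\times S^3$, with $t=\log(r_0/|x-p|)$. On each of them the reflection fixing $p$ acts as $1\times\sigma$.

On each end, $n$ is the projection to $S^3$ followed by an isometry commuting with $\sigma$. So $A_0$ is exactly the meron there. Let $X_\tau$ be the compact manifold obtained by cutting off the ends at $t=\tau$. Then
\begin{equation}
\calE(A_0;X_\tau)=C_0+6\pi^2N\tau,\qquad C_0=\calE(A_0;X_0).
\label{approx}
\end{equation}

An invariant connection will be called \emph{admissible} if its restriction to every slice $\{t\}\times S^3$ of every such cylinder is symmetric of charge $\pm1$. The connection $A_0$ is admissible. By Proposition~\ref{min}, any admissible connection satisfies
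\begin{equation}
\calE(A;[a,b]\times S^3)\ge6\pi^2(b-a)+\int_a^b\|E(t)\|_{L^2}^2\,dt
\label{lower}
\end{equation}
on each cylinder.

\subsubsection*{Limits of invariant connections}
Let $Y$ be a Riemannian four-manifold, and let $A_j$ be connections defined over open sets which exhaust $Y$. We say that $A_j$ converges \emph{off $Z$} to $A$ if $Z$ is locally finite, $A$ is a smooth connection on a bundle over all of $Y$, and $A_j\to A$ smoothly on compact subsets of $Y\setminus Z$ after suitable bundle isomorphisms. In this situation the energy is lower semicontinuous, by Fatou's lemma. We use two known results.

\begin{itemize}
\item[(i)] If the $A_j$ are Yang-Mills and have bounded energy on each compact set, then a subsequence converges off some $Z$ to a Yang-Mills connection $A$. Moreover $|F_{A_j}|^2\to|F_A|^2+\sum_{z\in Z}m_z\delta_z$ as measures, with every $m_z>0$. This is Uhlenbeck's compactness theorem together with her removable singularities theorem \cite{U1}, \cite{U2}.
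\item[(ii)] If $Y$ is closed, then the Yang-Mills flow $\del_\lambda A=-d_A^*F_A$ with smooth initial data has a smooth solution for all $\lambda\ge0$. This is Waldron's theorem \cite{W1}. Along some sequence $\lambda_j\to\infty$, the solution converges off a finite set to a Yang-Mills connection \cite{Schl}, \cite{W2}.
\end{itemize}

The bundle may change in such a limit. The next result says that the data we care about do not.

\begin{prop}
Let a finite group act isometrically on $Y$, and let $A_j$ be invariant connections which converge off $Z$ to $A$. After passing to a subsequence, the actions on the bundles converge off $Z$ to an action for which $A$ is invariant.

Suppose also that the $A_j$ are symmetric with respect to a reflection in the group, and let $U$ be a connected and simply connected open part of its mirror. Then $A$ is symmetric along $U$. With suitable choices of the signs of the $\nu_j$ and a further subsequence, $\int_S\omega_j=\int_S\omega$ for each closed oriented surface $S\subset U$ and all large $j$.
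\label{limits}
\end{prop}
\begin{proof}
We may enlarge $Z$ to make it invariant. The lift $s_j$ of a group element $\gamma$ is an isometry which is parallel for the connection induced by $A_j$ and $\gamma^*A_j$. Hence the $s_j$ are bounded in every $C^k$ norm on compact subsets of $Y\setminus Z$, and a subsequence converges there to a parallel isomorphism $s$.

Near a point of $Z$ both $A$ and $\gamma^*A$ are smooth. In smooth local frames $s$ therefore has bounded first derivatives on a punctured ball, and it extends to a Lipschitz function on the ball. The equation $\nabla s=0$ then shows that the extension is smooth. The group relations pass to the limit.

For a reflection, $\tr s_j=-1$ along the mirror, so the same is true of $s$. The $\nu_j$ are parallel unit sections, so a subsequence converges on $U\setminus Z$. This set is connected, so the limit is one of the two choices of $\nu$ on $U$. The forms $\omega_j$ and $\omega$ are closed, so we may move $S$ off $Z$ without changing their integrals. These integrals are half-integers and converge, so they are eventually equal.
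\end{proof}

In particular, a limit of admissible connections is admissible.

\subsubsection*{The flow argument}
\begin{prop}
There is a smooth admissible Yang-Mills connection $A$ on $X$ such that
\begin{equation}
\calE(A;X_\tau)\le2C_0+6\pi^2N\tau\qquad\mbox{for all }\tau\ge0.
\label{upper}
\end{equation}
\label{exist}
\end{prop}
\begin{proof}
For $T>1$, let $Y_T$ be the double of $X_T$. This is a closed Riemannian manifold on which $\Gamma$ acts, and it contains $N$ cylinders $[0,2T]\times S^3$. Since $A_0$ is independent of $t$ on the ends, it doubles to a smooth admissible connection on $Y_T$. By \eqref{approx}, the doubled connection has energy $2C_0+12\pi^2NT$.

Run the Yang-Mills flow from this connection. Smooth solutions of the flow are unique. Indeed, if $A$ and $A'$ are two of them, with difference $a=A-A'$ and average $\bar A$, then on any bounded time interval
\[
\frac12\frac{d}{d\lambda}\|a\|_{L^2}^2=-\|d_{\bar A}a\|_{L^2}^2-\frac12\langle F_A+F_{A'},[a\wedge a]\rangle_{L^2}\le C\|a\|_{L^2}^2 .
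\]
The solution therefore stays invariant. It also stays admissible, because the charge depends only on the bundle and the action. By (ii) and Proposition~\ref{limits}, we obtain an admissible Yang-Mills connection $A_T$ on $Y_T$ with
\[
\calE(A_T;Y_T)\le2C_0+12\pi^2NT .
\]

Let $\tau\le T$, and regard $X_\tau$ as a subset of the first half of $Y_T$. Its complement contains $N$ cylinders of length $2T-\tau$. Applying \eqref{lower} to these gives
\[
\calE(A_T;X_\tau)\le2C_0+12\pi^2NT-6\pi^2N(2T-\tau)=2C_0+6\pi^2N\tau .
\]
This bound does not depend on $T$. Now let $T\to\infty$ and apply (i) and Proposition~\ref{limits}.
\end{proof}

\subsubsection*{Asymptotics at the singular points}
Theorem~\ref{main} follows once we prove the
\begin{prop}
An admissible Yang-Mills connection on $X$ which satisfies \eqref{upper} has a meron at each point of $P$.
\end{prop}
\begin{proof}
Fix one end and write the connection there as a path $A(t)$, as in \eqref{cyl}. The lift $s$ of $\sigma$ commutes with parallel transport, so it is independent of $t$ in this gauge. Hence $A(t)$ and $E(t)$ are invariant under $s$. The function
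\[
\|E(t)\|_{L^2}^2+\calE(A(t))-6\pi^2
\]
is nonnegative by Proposition~\ref{min}. The same holds on all the other ends, so \eqref{upper} shows that it is integrable on $[0,\infty)$.

We first identify the limits of translates. Take any sequence $t_j\to\infty$ and translate the connection by $t_j$. The energy of the translates on $[a,b]\times S^3$ tends to $6\pi^2(b-a)$. By (i) and Proposition~\ref{limits}, a subsequence converges off some $Z$ to an admissible Yang-Mills connection $A'$ on $\RR\times S^3$. If the slices at $a$ and $b$ miss $Z$, then \eqref{lower} gives
\begin{align*}
6\pi^2(b-a)&=\calE(A';[a,b]\times S^3)+\sum m_z\\
&\ge6\pi^2(b-a)+\int_a^b\|E'\|_{L^2}^2\,dt+\sum m_z,
\end{align*}
where the sum is over the points of $Z$ between these slices. So $Z$ is empty and $E'=0$.

By \eqref{cyl}, $A'$ is thus the pullback of a Yang-Mills connection on $S^3$ of energy $6\pi^2$. By Proposition~\ref{gap} this connection is $\Theta$, and the limit of the lifts must be $-d\sigma$. Every sequence of translates therefore has a subsequence which, together with its symmetry, converges smoothly to the meron modulo gauge. In particular,
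\[
h(t):=\|E(t)\|_{L^2}\to0 .
\]
Moreover, \eqref{lin} is an elliptic system for $E$ whose coefficients, in suitable gauges on cylinders of fixed length, are uniformly bounded together with all their derivatives. Interior estimates give, for $t\ge1$,
\begin{equation}
\sup_{\{t\}\times S^3}|\nabla_A^kE|\le C_k\sup_{|t'-t|\le1}h(t').
\label{interior}
\end{equation}

Next let $\kappa(t)$ be the lowest eigenvalue of $L_{A(t)}$ on invariant forms. We claim that $\liminf_{t\to\infty}\kappa(t)\ge1$. Otherwise there are $t_j\to\infty$ and invariant forms $a_j$ of unit $L^2$ norm with $\langle L_{A(t_j)}a_j,a_j\rangle\le c<1$. In the gauges in which $A(t_j)\to\Theta$, the $a_j$ are bounded in $W^{1,2}$. A weak limit $a$ has unit $L^2$ norm, is invariant under $-d\sigma$, and satisfies $\langle L_\Theta a,a\rangle\le c$. This contradicts Proposition~\ref{stable}.

Wherever $h>0$, equation \eqref{lin} gives
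\[
hh''+(h')^2=\|\dot E\|_{L^2}^2+\langle L_{A(t)}E,E\rangle_{L^2}\ge(h')^2+\kappa h^2,
\]
so that $h''\ge\kappa h$. Suppose that $\kappa>0$ on $[t_0,\infty)$, and that $v>0$ satisfies $v''\le\kappa v$ there. Choose $C$ with $h(t_0)\le Cv(t_0)$. Then $h-Cv$ can have no positive maximum, and since $h\to0$ we conclude that $h\le Cv$. For $t_0$ large we may take $v=e^{-t/2}$, and so $h\le Ce^{-t/2}$.

By \eqref{interior}, all covariant derivatives of $E=\dot A$ decay at this rate. The same then holds for derivatives taken with respect to a fixed connection $A(t_0)$. This follows by induction on the order, since decay of $E$ in $C^k$ bounds $A(t)-A(t_0)$ in $C^k$. Hence $A(t)$ converges to a smooth connection $A_\infty$, with
\[
\|A(t)-A_\infty\|_{C^k}\le C_ke^{-t/2}.
\]
The limit is symmetric, has energy $6\pi^2$, and is Yang-Mills by \eqref{cyl}. After a gauge transformation independent of $t$, we may therefore assume that $A_\infty=\Theta$ and $s=-d\sigma$.

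It remains to improve the rate. On invariant forms, Proposition~\ref{stable} and the formula for $L_\Theta$ give $\|a\|_{W^{1,2}}^2\le C\langle L_\Theta a,a\rangle$. The quadratic forms of $L_{A(t)}$ and $L_\Theta$ differ by at most $Ce^{-t/2}\|a\|_{W^{1,2}}^2$. So for some $K$ and all large $t$,
\[
\kappa(t)\ge1-Ke^{-t/2}.
\]
The function $v=e^{-t}(1-Ke^{-t/2})$ is positive for large $t$ and satisfies
\[
v''=e^{-t}\big(1-\tfrac94Ke^{-t/2}\big)\le e^{-t}\big(1-Ke^{-t/2}\big)^2\le\kappa v .
\]
Thus $h\le Ce^{-t}$. Repeating the previous paragraph, we find that $A(t)-\Theta$ and all its derivatives are $O(e^{-t})$ in the cylindrical metric. In the Euclidean coordinate this is exactly \eqref{meron}.
\end{proof}

\subsubsection*{Parity and number of solutions}
We finish by returning to the case of a single mirror, where the parity hypothesis is sharp and the labels distinguish the solutions.

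\begin{prop}
Let $P$ be a nonempty set of $N$ points on a round three-sphere $\Sigma\subset S^4$. Consider the solutions of \eqref{YM} on $S^4\setminus P$ which have a meron at each point of $P$ and are invariant, up to gauge, under the reflection in $\Sigma$. If $N$ is odd there are none. If $N=2k$ there are at least $\frac12\binom{2k}{k}$ which are pairwise gauge inequivalent.
\label{count}
\end{prop}
\begin{proof}
Let $A$ be such a solution and $\varphi$ a parallel automorphism of it. Along an end, the translates of $\varphi$ subconverge to a parallel automorphism of the meron, which is the identity. Since $|\varphi-1|$ is constant, $\varphi=1$. Consequently the lift $s$ of the reflection is unique, and $s^2=1$.

In the same way, $s$ tends to $-d\sigma$ on each end. The manifold $\Sigma\setminus P$ is connected and simply connected. So $A$ is symmetric, and the closed form $\omega$ of \eqref{flux} is defined on all of $\Sigma\setminus P$, up to one overall sign. Let $q_p$ be its integral over a small sphere in $\Sigma$ around $p$. Letting the sphere shrink and using \eqref{meron}, we see that $q_p=\pm1$. By Stokes' theorem $\sum q_p=0$, so $N$ is even. Since $s$ is unique, the vector $(q_p)$ is, up to an overall sign, an invariant of the gauge equivalence class of $A$.

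Now let $N=2k$. For the approximate solution $A_0$, the form $\pm4\pi\omega$ is the pullback by $n$ of the area form of $S^2$. Hence $(q_p)=\pm(\e_p)$. These periods do not change under the flow, and by Proposition~\ref{limits} they are preserved in both of the limits taken in the proof of Proposition~\ref{exist}. Every labelling with sum zero is therefore realized by a solution, and up to an overall sign there are $\frac12\binom{2k}{k}$ such labellings.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ac} A. Actor, \emph{Classical solutions of $SU(2)$ Yang-Mills theories}, Rev. Modern Phys. 51 (1979), 461--525.
\bibitem{AFF} V. de Alfaro, S. Fubini and G. Furlan, \emph{A new classical solution of the Yang-Mills field equations}, Phys. Lett. B 65 (1976), 163--166.
\bibitem{BHD} P. van Baal and N. D. Hari Dass, \emph{The theta dependence beyond steepest descent}, Nuclear Phys. B 385 (1992), 185--226.
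\bibitem{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.
\bibitem{BL} J.-P. Bourguignon and H. B. Lawson, \emph{Stability and isolation phenomena for Yang-Mills fields}, Comm. Math. Phys. 79 (1981), 189--230.
\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{On multimeron solutions of the Yang-Mills equations}, Comm. Math. Phys. 87 (1983), 485--495.
\bibitem{CDG} C. Callan, R. Dashen and D. Gross, \emph{Toward a theory of the strong interactions}, Phys. Rev. D 17 (1978), 2717--2763.
\bibitem{CJN} J. Cerver\'o, L. Jacobs and C. Nohl, \emph{Elliptic solutions of classical Yang-Mills theory}, Phys. Lett. B 69 (1977), 351--354.
\bibitem{GJ} J. Glimm and A. Jaffe, \emph{Multiple meron solutions of the classical Yang-Mills equation}, Phys. Lett. B 73 (1978), 167--170.
\bibitem{GKS} M. Gursky, C. Kelleher and J. Streets, \emph{A conformally invariant gap theorem in Yang-Mills theory}, Comm. Math. Phys. 361 (2018), 1155--1167.
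\bibitem{JMZH} T. Jonsson, O. McBryan, F. Zirilli and J. Hubbard, \emph{An existence theorem for multimeron solutions to classical Yang-Mills field equations}, Comm. Math. Phys. 68 (1979), 259--273.
\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant scalar curvature metrics with isolated singularities}, Duke Math. J. 99 (1999), 353--418.
\bibitem{MS} R. Mazzeo and M. S\'aez, \emph{Multiple-layer solutions to the Allen-Cahn equation on hyperbolic space}, Proc. Amer. Math. Soc. 142 (2014), 2859--2869.
\bibitem{Ra} J. R\aa de, \emph{On the Yang-Mills heat equation in two and three dimensions}, J. Reine Angew. Math. 431 (1992), 123--163.
\bibitem{Schl} A. Schlatter, \emph{Long-time behaviour of the Yang-Mills flow in four dimensions}, Ann. Global Anal. Geom. 15 (1997), 1--25.
\bibitem{Sc} R. Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988), 317--392.
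\bibitem{SSU} L. Sibner, R. Sibner and K. Uhlenbeck, \emph{Solutions to Yang-Mills equations that are not self-dual}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989), 8610--8613.
\bibitem{U1} K. Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, Comm. Math. Phys. 83 (1982), 11--29.
\bibitem{U2} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.
\bibitem{W1} A. Waldron, \emph{Long-time existence for Yang-Mills flow}, Invent. Math. 217 (2019), 1069--1147.
\bibitem{W2} A. Waldron, \emph{Uhlenbeck compactness for Yang-Mills flow in higher dimensions}, Calc. Var. Partial Differential Equations 62 (2023).
\end{thebibliography}
\end{document}
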